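\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\thesection}{\arabic{section}}
\renewcommand{\P}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rank}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}
\title{Sharp thresholds for multiple graph alignment and correlation detection based on colored densest subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
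\maketitle

\begin{abstract}
We determine the thresholds for correlation detection and partial alignment of $m$ correlated \ER\ graphs, for every fixed $m$. The parent density is $p=n^{-\alpha+o(1)}\le1-\Omega(1)$ with $0\le\alpha\le1$, and the retention probability $s$ tends to zero. The two thresholds coincide. For $\alpha=0$ they lie at $nps^2(\log\frac1p-1+p)=\frac4m\log n$. For $\alpha>0$ they are given by a colored densest subgraph problem, which we solve explicitly for $\alpha=1$. For $m\ge3$ they strictly exceed the last-matching converse bounds of Ameen and Hajek in every regime. The result also disproves a conjecture of Vassaux and Massouli\'e.
\end{abstract}

\tableofcontents

\section{Introduction}

One population is often recorded in several networks whose vertex labels are unrelated. \emph{Correlation detection} asks whether such networks are dependent, and \emph{graph alignment} asks for the hidden correspondence. For two \ER\ graphs subsampled from a common parent, sharp thresholds for both tasks are known. Further graphs make both tasks easier, and the question is by how much.

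Ameen and Hajek~\cite{AH} bounded the gain by revealing the alignment of all graphs but one. This last-matching argument shows that the critical value of $nps^2$ falls by a factor of at most $m-1$. They asked whether the resulting bounds are tight.

We find the exact thresholds by allowing each vertex to be matched in only some of the graphs. Color each edge shared by two graphs with that pair of graphs. Such an edge supplies $\log(1/p)$ nats of evidence. To use a set of colors at a vertex one pays $\log n$ nats for each unit of its rank in the graphic matroid, since matches are transitive. Detection and alignment become possible exactly when the evidence exceeds the cost on a macroscopic set of edges.

\subsection{Related work}

\paragraph{Two correlated graphs.}
Wu, Xu, and Yu~\cite{WXY22,WXY23} found the thresholds in the dense regime. Ding and Du~\cite{DDa,DDb} found them for $p=n^{-\alpha+o(1)}$ in terms of the densest subgraph of a sparse random graph, whose limiting density is due to Anantharam and Salez~\cite{AS}. Feng~\cite{Feng} treated detection at constant degree. Du~\cite{Du} and Vassaux~\cite{Vas} studied which vertices can be recovered.

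\paragraph{Multiple correlated graphs.}
The Gaussian thresholds were obtained in~\cite{VM,AHG}. For \ER\ graphs with $s\to0$, the best previous converses are those of~\cite{AH}. That paper also proves that detection is possible above the dense threshold stated below. Ochoa~\cite{Och} gave a test for $\alpha>0$ based on an uncolored densest subgraph. For constant $np$ and $s$, Vassaux and Massouli\'e~\cite{VM} proved that partial alignment is intractable if $nps(1-(1-s)^{m-1})<1$, and conjectured that it is possible whenever this quantity exceeds one.

\subsection{Contributions}

\begin{enumerate}
\item \textbf{Sharp thresholds.} We prove matching converse and achievability results for both tasks in all three regimes of~\cite{AH}.
\item \textbf{The value of the threshold.} In the sparse regime we obtain a one-dimensional formula. For three graphs the threshold is $nps^2\approx0.964$; it was previously known to lie between $1/2$ and $1$. For $m\ge3$, none of the last-matching bounds for weak detection or partial alignment is tight. This answers Open problems 1 and 3 of~\cite{AH}.
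\item \textbf{The conjecture of Vassaux and Massouli\'e.} It is false for every $m\ge3$ and all small fixed $s$.
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:form} states the results and Section~\ref{sec:tools} develops two tools. For $\alpha>0$, Section~\ref{sec:conv} proves the detection converse and Section~\ref{sec:ach} proves the remaining assertions. Section~\ref{sec:dense} treats the dense regime, and Section~\ref{sec:disc} lists open problems. The appendix analyzes the colored densest subgraph problem.

\section{Problem Formulation}\label{sec:form}

Fix $m\ge2$, and put $M=\binom m2$ and $N=\binom n2$. Under $\P$, the alignment $\pi^\star=(\Id,\pi^\star_2,\dots,\pi^\star_m)$ is uniformly random, and we observe graphs $X^1,\dots,X^m$ on $[n]$ given by
\[
X^k_{\pi^\star_k(e)}=X^0_e\xi^k_e,\qquad X^0_e\sim\mathrm{Bern}(p),\quad \xi^k_e\sim\mathrm{Bern}(s),
\]
where all the Bernoulli variables are independent. Under $\Q$ the graphs are independent with the same marginals. We write ``whp'' for ``with probability $1-o(1)$''. The letter $C$ denotes constants that depend only on fixed parameters.

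\paragraph{Alignment.}
The overlap $\ov(\pi,\pi')$ is the fraction of vertices $v$ with $\pi_k(v)=\pi'_k(v)$ for all $k$. \emph{Partial alignment} is possible if, for some $\delta>0$, some estimator has overlap at least $\delta$ with $\pi^\star$ whp. \emph{Almost-exact alignment} is possible if some estimator has overlap tending to one in probability. Partial alignment is \emph{intractable} if every estimator has overlap tending to zero in probability. Estimators may be randomized.

\paragraph{Detection.}
\emph{Strong detection} is possible if the laws of the observation satisfy $\TV(\P,\Q)\to1$. \emph{Weak detection} is impossible if $\TV(\P,\Q)\to0$.

\subsection{Summary of thresholds for multiple \ER\ graphs}

A \emph{color} is an edge of the complete graph $K_m$ on $[m]$. The \emph{rank} of a set of colors is the size of its largest subforest. Let $H(n,\lambda)$ be the multigraph on $[n]$ in which each vertex pair independently carries a Poisson$(\lambda/n)$ number of edges of each color. For a set $K$ of colored edges, define
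\[
R(K)=\sum_{v}\rk\{\text{colors of the edges of $K$ at }v\},\qquad f_\alpha(K)=\alpha|K|-R(K).
\]
The function $f_\alpha$ is supermodular. For $0<\alpha\le1$, set
\[
\Phi_m(\lambda,\alpha)=\lim_{n\to\infty}\frac1n\max_{K\subseteq H(n,\lambda)}f_\alpha(K),\qquad
\lambda_m(\alpha)=\inf\{\lambda:\Phi_m(\lambda,\alpha)>0\}.
\]
The limit exists in probability by Lemma~\ref{lem:limit}. Taking $K=H(n,\lambda)$ gives $\lambda_m(\alpha)\le4/(m\alpha)$. Let $\varrho(\lambda)$ be the limiting maximum edge-to-vertex ratio among subgraphs of $G(n,\lambda/n)$, and let $\psi(p)=\log\frac1p-1+p$.

\begin{theorem}[Sharp thresholds]\label{thm:main}
Let $m\ge2$.
\begin{enumerate}
\item[(i)] \emph{(Sparse and moderately sparse regimes.)} Suppose $p=n^{-\alpha+o(1)}$ with $0<\alpha\le1$, $s\to0$, and $nps^2\to\lambda\in(0,\infty)$. If $\lambda<\lambda_m(\alpha)$, then weak detection is impossible and partial alignment is intractable. If $\lambda>\lambda_m(\alpha)$, then strong detection and partial alignment are possible.
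\item[(ii)] \emph{(Dense regime.)} Suppose $p=n^{-o(1)}$, $p\le1-\Omega(1)$, and $nps^2\psi(p)/\log n\to\gamma\in(0,\infty)$. If $\gamma<4/m$, then weak detection is impossible and partial alignment is intractable. If $\gamma>4/m$, then strong detection and almost-exact alignment are possible.
\end{enumerate}
\end{theorem}

Deleting edges at random lowers $s$ without changing $p$. So the negative conclusions extend to smaller $s$ and the positive ones to larger $s$. The condition $s\to0$ is automatic for $\alpha<1$.

\begin{theorem}[Value of the threshold]\label{thm:value}
Let $\varphi_m(z)$ be the probability that vertices $1$ and $2$ are connected in $G(m,1-e^{-z})$.
\begin{enumerate}
\item[(i)] $\displaystyle\lambda_m(1)=\inf_{y>0}\frac{y^2}{2\int_0^y\varphi_m(z)\,dz}\le1$.
\item[(ii)] For $m\ge3$ and $0<\alpha\le1$ we have $\lambda_m(\alpha)>\varrho^{-1}(1/\alpha)/(m-1)$, where $\varrho^{-1}(1)=1$.
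\end{enumerate}
\end{theorem}

For example, $\varphi_3(z)=1-2e^{-2z}+e^{-3z}$. Numerically, $\lambda_3(1)\approx0.964$ and $\lambda_4(1)\approx0.827$. Table~\ref{tab} compares the thresholds with~\cite{AH}.

\begin{table}[t]
\centering
\caption{Critical values of $nps^2$ for detection and partial alignment.}\label{tab}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
\toprule
Regime & Last-matching converse~\cite{AH} & Sharp threshold\\
\midrule
Sparse, $\alpha=1$ & $1/(m-1)$ & $\inf_{y>0}y^2/(2\int_0^y\varphi_m)$\\
Moderately sparse, $0<\alpha<1$ & $\varrho^{-1}(1/\alpha)/(m-1)$ & $\lambda_m(\alpha)$\\
Dense, $\alpha=0$ & $2\log n/((m-1)\psi(p))$ & $4\log n/(m\psi(p))$\\
\bottomrule
\end{tabular}
\end{table}

\begin{corollary}\label{cor:VM}
Let $m\ge3$ and $1/(m-1)<\lambda<\lambda_m(1)$. For every sufficiently small fixed $s>0$ and $p=\lambda/(ns^2)$, partial alignment is impossible, although $nps(1-(1-s)^{m-1})>1$.
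\end{corollary}

\section{Common tools}\label{sec:tools}

We let alignments range over $\Sn^m$, identifying $\sigma$ with $(\sigma_k\sigma_1^{-1})_k$. Given a true alignment $\pi$ and a candidate $\sigma$, put $g_k=\sigma_k^{-1}\pi_k$, and put $\tau_c=g_\ell^{-1}g_k$ for each color $c=\{k,\ell\}$. For uniform $\sigma$ the $g_k$ are independent and uniform. The overlap is the fraction of vertices fixed by every $\tau_c$.

Let $L_\pi$ be the likelihood ratio given $\pi^\star=\pi$, and let $L=\E_\pi L_\pi$. For an event $\cG$, let $L^\cG_\pi$ be the density with respect to $\Q$ of the planted law given $\pi$, restricted to $\cG$. Put $L'=\E_\pi L^\cG_\pi\le L$. We use the conditional second moment method, as in~\cite{WXY23,DDa}:
\begin{equation}\label{eq:csm}
\P(\cG)\to1\ \text{ and }\ \E_\Q(L')^2\le1+o(1)\quad\Longrightarrow\quad\TV(\P,\Q)\to0.
\end{equation}
The posterior mass of a set $\mathcal S$ of alignments is $L_{\mathcal S}/L$, where $L_{\mathcal S}=\E_\sigma[\one_{\mathcal S}L_\sigma]$. For any event $\mathcal A$ determined by the observation,
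\begin{equation}\label{eq:lowerL}
\P(L\le x)\le\P(\mathcal A^c)+x\,\Q(\mathcal A).
\end{equation}

\subsection{Short cycles of several permutations}

Let $\cC$ be a loopless multigraph on $[\kappa]$, and let $g_1,\dots,g_\kappa$ be independent uniform permutations of $[u]$. For an edge $c=\{a,b\}$ put $\tau_c=g_b^{-1}g_a$. Let $\cC_{i,\theta}$ consist of the edges $c$ for which the $\tau_c$-cycle through $i$ has length at most $1/\theta$. Define
\[
W=\sum_{i=1}^u\int_0^1\rk\cC_{i,\theta}\,d\theta .
\]
The next lemma runs the Feller coupling~\cite{ABT} for all the $\tau_c$ at once. A related bound for fixed points appears in~\cite{VM}.

\begin{lemma}\label{lem:cycles}
For $z\ge1$, we have $\E z^W\le\prod_{j=1}^u\sum_F(z/j)^{|F|}$, where $F$ runs over the forests of $\cC$. In particular:
\begin{enumerate}
\item[(a)] if $\cC=K_m$, $u=n$, and $z$ is an integer, then $\E z^W\le\binom{n+z}{z}^M$;
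\item[(b)] if $z\ge u$, then $\E z^W\le\big(2^{|E(\cC)|}(ez/u)^\kappa\big)^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an order on $[u]$, let $D_i$ be the set of edges $c$ for which $i$ is last in its $\tau_c$-cycle. In a random order, $c\in D_i$ with probability equal to the reciprocal of the cycle length. With these probabilities as weights, $\int_0^1\rk\cC_{i,\theta}\,d\theta$ is the maximum weight of a forest. It is therefore at most the mean of $\rk D_i$. By Jensen's inequality it suffices to bound $\E\prod_iz^{\rk D_i}$ for a fixed order.

Reveal the vectors $(g_a(i))_a$ in that order. When $j$ points remain, the next vector has independent coordinates, each uniform on $j$ unused values. Let $c=\{a,b\}$. Start from a value unused by $g_a$. As long as the current value equals $g_b(i')$ for a past point $i'$, replace it by $g_a(i')$. This defines a bijection onto the values unused by $g_b$, and $c\in D_i$ exactly when it sends $g_a(i)$ to $g_b(i)$. Hence a forest $F$ lies in $D_i$ with conditional probability $j^{-|F|}$. Now use $z^{\rk D_i}\le\sum_{F\subseteq D_i}z^{|F|}$.

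For (a), bound the sum over forests by $(1+z/j)^M$. For (b), bound it by $2^{|E(\cC)|}(z/j)^\kappa$.
\end{proof}

A colored directed multigraph $K$ on $u$ vertices is \emph{invariant} if each $\tau_c$ preserves its edges of color $c$. Let $b(K)$ be its number of edge orbits, counted with multiplicity. Let $K_\theta$ consist of the edges whose orbit has length at most $1/\theta$. Both ends of such an edge lie in $\tau_c$-cycles of length at most $1/\theta$. There are at most $Mu^2$ possible orbits, so
\begin{equation}\label{eq:orbits}
b(K)=\int_0^1|K_\theta|\,d\theta,\qquad
\#\{K:b(K)=b\}\le\frac{(Mu^2+b)^b}{b!}\le u^be^{Mu+b}.
\end{equation}

\subsection{A Poisson model and its second moment}

Let $I$ be a finite index set. An \emph{arc} is an ordered pair of distinct vertices. A \emph{block} is a pair $(a,S)$, where $a$ is an arc and the \emph{type} $S$ is a nonempty subset of $I$. A \emph{link} is a pair $(a,k)$ with $k\in I$. For a multiset $B$ of blocks and $\pi\in\Sn^I$, let $\pi B$ be the multiset of links $(\pi_k(a),k)$ with $(a,S)\in B$ and $k\in S$.

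Each block has an independent Poisson$(\mu_S)$ multiplicity in $B$, and $\pi B$ is observed. Put $\nu_S=\sum_{S'\supseteq S}\mu_{S'}$. We assume that $q=\nu_{\{k\}}$ does not depend on $k$, and that $\sum_{S\ni k}(|S|-1)\mu_S<q$. Under $\Q$ the links have independent Poisson$(q)$ multiplicities.

For $p,s\to0$, take $I=[m]$, $s_i=1-(1-s)^i$, and
\[
\mu_S=\frac12\sum_{i\ge1}\frac{(-1)^{i-1}}i\Big(\frac p{1-p}\Big)^is_i^{|S|}(1-s_i)^{m-|S|}\sim\frac12ps^{|S|}.
\]
Summing the series gives $\exp(-2\sum_{S\cap A\ne\emptyset}\mu_S)=1-p+p(1-s)^{|A|}$ for every $A\subseteq[m]$. Thus forgetting directions and multiplicities recovers the model of Section~\ref{sec:form} exactly, under both hypotheses.

A \emph{typed graph} is a multiset of blocks with $|S|\ge2$. These blocks are \emph{pair edges} if $|S|=2$ and \emph{hyperedges} otherwise. Let $H^\star$ be the typed graph of all such blocks of $B$. A family $\cG$ of typed graphs is \emph{hereditary} if it is closed under deleting blocks and shrinking types. We identify $\cG$ with the event $H^\star\in\cG$. For multisets $J$ of blocks and $x$ of links, put
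\[
\nu(J)=\prod_{a,S}\frac{\nu_S^{J_{a,S}}}{J_{a,S}!},\qquad \omega(x)=\prod_{a,k}\frac{q^{x_{a,k}}}{x_{a,k}!},
\]
and define $\mu(J)$ in the same way.

\begin{lemma}\label{lem:core}
For hereditary families $\cG,\cG'$ and all $\pi,\sigma\in\Sn^I$,
\[
\E_\Q\big[L_\pi^{\cG}L_\sigma^{\cG'}\big]\le\sum_{J\in\cG,\,J'\in\cG'}\frac{\nu(J)\nu(J')}{\omega(\pi J)}\one\{\pi J=\sigma J'\}.
\]
\end{lemma}

\begin{proof}
Let $A_0$ and $A_1$ be the total intensities of blocks and of links. The left side equals
\[
e^{A_1-2A_0}\sum_{B,B'}\frac{\mu(B)\mu(B')}{\omega(\pi B)}\one\{\pi B=\sigma B'\},
\]
where the typed graphs of $B$ and $B'$ lie in $\cG$ and $\cG'$. A \emph{diagram} is a pair $B,B'$ together with a bijection between their links that pairs equal links. It is a bipartite multigraph with blocks as nodes and links as edges. Give it weight $q^{-\#\text{edges}}\prod_{\text{nodes}}\mu_S$, divided by its number of automorphisms. There are $\prod x_{a,k}!$ bijections when $\pi B=x$. By the orbit--stabilizer theorem, the sum above is the total weight of diagrams up to isomorphism.

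Split a diagram into its $2$-core, the trees hanging from the core, and its tree components. Shrinking the type of each core node to its core edges gives some $J\in\cG$ and $J'\in\cG'$. We keep this constraint and drop all others.

Consider the branching process that starts at a link on a given side, selects a block containing it with probability $\mu_S/q$, and continues from the other links of that block on the opposite side. It is subcritical, so the trees hanging from a given link have total weight one. Summing over hanging trees therefore changes $\mu$ to $\nu$ at each core node. This gives the right side of the lemma.

For the same reason, trees with a marked node have total weight $2A_0$, and trees with a marked edge have total weight $A_1$. A tree has one more node than edges, so trees have total weight $2A_0-A_1$. The tree components contribute $e^{2A_0-A_1}$, which cancels the prefactor.
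\end{proof}

\section{Converse for detection in the sparse and moderately sparse regimes}\label{sec:conv}

Assume the hypotheses of Theorem~\ref{thm:main}(i) with $\lambda<\lambda_m(\alpha)$. It suffices to prove $\TV(\P,\Q)\to0$ in the Poisson model.

\subsection{The conditioning event}

Let $\cP=(\cP_v)_{v\in[n]}$ be a family of partitions of $[m]$. Put $r_v=m-|\cP_v|$ and $R(\cP)=\sum_vr_v$. For a block $e$ with ends $v,v'$ and type $S$, let $r_e$ be $|S|$ minus the number of classes into which $\cP_v$ and $\cP_{v'}$ together cut $S$. Thus $r_e\le\min(r_v,r_{v'})$. Given $0<\beta\le1$, let $\cG$ be the family of typed graphs with the following two properties.
\begin{enumerate}
\item[(G1)] For every $\cP$, $\ \beta\sum_{\text{pair edges}}r_e+\sum_{\text{hyperedges}}r_e\le R(\cP)$.
\item[(G2)] The hyperedges form a forest. Each directed tree $T$ with at least one edge, and with types of size at least three, has at most $ns^{|E(T)|/2}/|\Aut T|$ copies. A copy may use shrunken types.
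\end{enumerate}
This family is hereditary and invariant under relabeling the vertices.

By Lemma~\ref{lem:sparse}, $H^\star$ satisfies (G1) whp for some $\beta$ such that $\delta_n:=n^{1-\beta}s^2\to0$. Hyperedges have intensity $O(s/n)$ per vertex pair, so whp they form no cycle. There are at most $C^j$ trees $T$ with $j$ edges, and each has at most $n(Cs)^j/|\Aut T|$ copies in expectation. By Markov's inequality (G2) also holds whp. By~\eqref{eq:csm}, it remains to prove $\E_\Q(L')^2\le1+o(1)$.

\subsection{The second moment}

\paragraph{Step 1: reduction to one shape.}
Give functions of link multisets the norm $\|h\|^2=\sum_xh(x)^2/\omega(x)$. Lemma~\ref{lem:core} yields
\[
\E_\Q(L')^2\le\|h\|^2,\qquad h(x)=\E_\pi\sum_{J\in\cG}\nu(J)\one\{\pi J=x\}.
\]
The empty graph contributes $1$ to $\|h\|^2$. The \emph{mark} of a vertex of $J$ is the union of the types at that vertex. The \emph{shape} of $J$ is the isomorphism class of its forest of hyperedges, taken on all the non-isolated vertices of $J$ and carrying these marks.

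Let $h_{Y,j}$ be the part of $h$ that comes from graphs with shape $Y$ and $j$ pair edges. Put $l=|E(Y)|+j$ and $u=|V(Y)|\le2l$. There are at most $C^l$ pairs $(Y,j)$ for each $l$. By the triangle inequality it suffices to show
\begin{equation}\label{eq:goal}
\|h_{Y,j}\|^2\le(C\delta_n)^l\qquad(l\ge1).
\end{equation}

Now label each link with the type of its block, and define $\omega$, $h_{Y,j}$ and the norm in the same way for labeled links. If $x$ has at most $ml$ links, the $\omega$-weights of its labelings sum to at most $C^l\omega(x)$. By Cauchy--Schwarz, it suffices to prove~\eqref{eq:goal} for labeled links.

Fix a copy of $Y$ in $[n]$. Let $F=\sum_J\nu(J)\one_{\{\Id J\}}$, summed over the $J\in\cG$ with this marked forest and $j$ pair edges. We may assume $F\ne0$. The group $\Sn^m$ acts isometrically, so averaging over a subgroup $\Gamma$ is an orthogonal projection $\Pi_\Gamma$. Summing over the copies of $Y$ gives
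\[
h_{Y,j}=\frac{n!}{(n-u)!\,|\Aut Y|}\,\Pi_{\Sn^m}F .
\]

\paragraph{Step 2: passing to a smaller group.}
Let $Y^k$ be the forest of the vertices and hyperedges of $Y$ whose mark or type contains $k$. It retains directions and types but not marks. Call the components of $Y^1,\dots,Y^m$ \emph{units}.

Let $T$ run over the isomorphism classes of components of $Y$, including single vertices. Let $u_T$ be the multiplicity of $T$, $|T|$ its number of vertices, and $\kappa_T\ge2$ its number of units. Put $\kappa=\sum_Tu_T\kappa_T$ and $\Lambda=\sum_k|V(Y^k)|$.

The inner product $\langle F,gF\rangle$ vanishes unless $g$ lies in the stabilizer $\Gamma_1$ of $(Y^1,\dots,Y^m)$. Hence, for every subgroup $\Gamma_2\le\Gamma_1$,
\[
\|\Pi_{\Sn^m}F\|^2=\frac{|\Gamma_1|}{n!^m}\|\Pi_{\Gamma_1}F\|^2\le\frac{|\Gamma_1|}{n!^m}\,\E_{g\in\Gamma_2}\langle F,gF\rangle .
\]
A unit of $T$ has at most $|T|\prod_{x\in T}\deg(x)!$ automorphisms. Also $\prod_{x\in T}\deg(x)!\le C^{|T|}|\Aut T|$, because up to isomorphism there are at most $C^{|T|}$ marked, typed, directed trees with a linear order on the edges at each vertex. Each $Y^k$ has at most $u$ components. Therefore
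\begin{equation}\label{eq:index}
\frac{|\Gamma_1|}{n!^m}\le\Big(\frac en\Big)^{\Lambda}u^\kappa\prod_T\big(C^{|T|}|\Aut T|\big)^{\kappa_Tu_T}.
\end{equation}

To define $\Gamma_2$, identify the components of class $T$ with $T\times[u_T]$. For each unit $A$ of $T$, belonging to graph $k$ say, choose a permutation $g_A$ of $[u_T]$. Set $g_k(x,i)=(x,g_A(i))$ for $x\in A$, and let $g_k$ fix the vertices outside $Y^k$. For uniform $g\in\Gamma_2$, the $g_A$ are independent and uniform.

Let $\cC_T$ be the multigraph on the units of $T$ that has one edge between the two relevant units for each $x\in T$ and each color contained in the mark of $x$. It has at most $M|T|$ edges. Let $W$ be the sum over $T$ of the variables of Lemma~\ref{lem:cycles} for $\cC_T$. Part (b) of that lemma gives
\begin{equation}\label{eq:EW}
\E_{g\in\Gamma_2}u^W\le C^u\prod_T(eu/u_T)^{\kappa_Tu_T}.
\end{equation}

\paragraph{Step 3: counting pair edges.}
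Fix $g\in\Gamma_2$. Since links are labeled, $gJ=\Id J'$ forces the set $K$ of pair edges of $J$ to be invariant, and then $J$ determines $J'$. The factorials in $\nu(J)\nu(J')/\omega(gJ)$ cancel. Each block contributes
\[
\nu_S^2/q^{|S|}\le Cp^{2-|S|}s^{|S|}\le Cn^{|S|-2}s^2,
\]
where we used $np\to\infty$.

We claim that $\beta\,b(K)\le W$. Fix $\theta$. At the vertex $(x,i)$, put two elements of the mark in the same class if their units are connected in $(\cC_T)_{i,\theta}$. Leave all other classes singletons. This defines a family $\cP$ for which every edge of $K_\theta$ has $r_e=1$.

Consider a connected component $Z$ of $(\cC_T)_{i,\theta}$. Let $a_x$ and $a_e$ count its units that contain a vertex $x$ or a hyperedge $e$ of $T$. Each unit is a tree, and the union of the units in $Z$ is a subtree of $T$. Summing over that subtree gives
\[
\sum_x(a_x-1)-\sum_e(a_e-1)=|Z|-1 .
\]
It follows that $R(\cP)-\sum_{e\in Y}r_e=\sum_{T,i}\rk(\cC_T)_{i,\theta}$. By (G1) this is at least $\beta|K_\theta|$. Integrating over $\theta$ proves the claim.

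Since $b(K)\le j$, the claim gives $u^{b(K)}\le u^Wn^{(1-\beta)j}$. By~\eqref{eq:orbits} there are at most $C^lu^Wn^{(1-\beta)j}$ choices of $K$. Thus
\begin{equation}\label{eq:inner}
\langle F,gF\rangle\le(C\delta_n)^l\,n^{\sum_{e\in Y}(|S_e|-2)}\,u^W .
\end{equation}

\paragraph{Step 4: collecting terms.}
Counting the components of $Y$ and of the $Y^k$ gives
\[
2u-\Lambda+\sum_{e\in Y}(|S_e|-2)=\sum_Tu_T(2-\kappa_T).
\]
Also $|\Aut Y|\ge\prod_T(u_T|\Aut T|/e)^{u_T}$. Combining these facts with \eqref{eq:index}--\eqref{eq:inner},
\[
\|h_{Y,j}\|^2\le(C\delta_n)^l\prod_T\bigg[C^{|T|\kappa_T}\Big(\frac u{u_T}\Big)^{2\kappa_T}\Big(\frac{u_T|\Aut T|}n\Big)^{\kappa_T-2}\bigg]^{u_T}.
\]
For any $C_1$ we have $(u/u_T)^{u_T}\le C_1^{|T|u_T}\exp(uC_1^{-|T|})$. For large $C_1$, the sum of $\kappa_TC_1^{-|T|}$ over all classes $T$ is bounded. So the factors $u/u_T$ can be absorbed into the constants.

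If $T$ is a single vertex, the remaining bracket is $O(1)$. Otherwise $\kappa_T\ge3$ and $|T|\le2|E(T)|$. By (G2), the bracket is then at most $(Cs^{1/2})^{|E(T)|(\kappa_T-2)}\le1$. This proves~\eqref{eq:goal}, and hence $\TV(\P,\Q)\to0$.\qed

\section{Achievability and the converse for alignment}\label{sec:ach}

\subsection{Strong detection}\label{sec:test}

Let $\lambda>\lambda_m(\alpha)$, $\Phi=\Phi_m(\lambda,\alpha)$, and $0<\eta<\Phi$. A \emph{gluing} is a partition of $[n]\times[m]$ whose classes contain at most one vertex of each graph. Its rank is $mn$ minus its number of classes. A \emph{coincidence} is a pair of edges from different graphs that join the same two classes.

Let $\mathcal A$ be the event that some gluing of rank $R$ has $j\le Cn$ edge-disjoint coincidences with $\alpha j-R\ge(\Phi-\eta)n$. Under $\P$, take a maximizer of $f_\alpha$ among the pair edges of $H^\star$, and glue at each vertex along the colors used there. Only $O(1)$ of these edges are parallel in expectation, so $\mathcal A$ holds whp by Lemma~\ref{lem:limit}.

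There are at most $C^nn^R$ gluings of rank $R$. Under $\Q$, a given gluing has $j$ disjoint coincidences with probability at most $(m^2n^2p^2s^2)^j/j!\le C^np^j$. Hence
\begin{equation}\label{eq:QA}
\Q(\mathcal A)\le n^{-(\Phi-\eta-o(1))n},
\end{equation}
and strong detection is possible.

\subsection{Withheld edges and the converse for alignment}

We pass between estimation and testing by withholding edges. Sample splitting was used for a similar purpose in~\cite{Li,DHSS}.

Fix $0<\epsilon<1$. Move each edge of each $X^k$ independently with probability $\epsilon$ into a graph $D^k$. The remaining graphs $X'$ follow the model with $s'=(1-\epsilon)s$. For an alignment $\sigma$ with $\sigma_1=\Id$, let $\mathrm{sc}(\sigma)$ count the vertices $v$ such that, for every $\ell\ge2$, some $e\in D^1$ containing $v$ has $\sigma_\ell(e)\in D^\ell$.

\begin{lemma}\label{lem:hold}
Suppose $p\to0$ and $nps^2\to\lambda\in(0,\infty)$.
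\begin{enumerate}
\item[(a)] Under $\Q$, if $\sigma$ is chosen from $X'$, then $\E\,\mathrm{sc}(\sigma)=o(n)$.
\item[(b)] For each $\delta>0$ there is $\delta'>0$ such that, for any $\sigma$ chosen from $(X',\pi^\star)$, we have $\P(\ov(\sigma,\pi^\star)\ge\delta,\ \mathrm{sc}(\sigma)<\delta'n)\to0$.
\item[(c)] Suppose also that $s\to0$, and fix $\eta>0$. Whp over $(X',\pi^\star)$, every fixed $\sigma$ satisfies
\[
\P\big(\mathrm{sc}(\sigma)>n\ov(\sigma,\pi^\star)+\eta n\mid X',\pi^\star\big)\le(p+s)^{\Omega(n)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the mean is at most $2N(ps)^2=O(np)$.

For (b) and (c), take $\pi^\star=\Id$ and condition on $X'$. The vectors $(D^k_e)_k$ are independent over $e$. Call $e$ \emph{empty} if it lies in no graph of $X'$. Whp there are $O(n/s)$ nonempty pairs, and $o(n)$ at each vertex.

(b) An empty pair lies in $D^1\cap D^\ell$ with probability at least $\epsilon^mps^2=\Omega(1/n)$. Split the correctly aligned vertices into nearly equal sets $U_1,\dots,U_m$. Each $v\in U_1$ has, with probability $\Omega(1)$, an edge of $D^1\cap D^\ell$ to $U_\ell$ for every $\ell\ge2$. These events are independent over $v$.

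(c) A vertex that is counted but misaligned is an end of some $e\in D^1$ for which $\sigma_\ell(e)\in D^\ell$ and $\sigma_\ell$ moves an end of $e$. We bound the number of such $e$ for each $\ell$. The probability that $D^k_e=1$ is $O(ps)$ for empty $e$ and $O(s)$ otherwise. By Cauchy--Schwarz, the pairs with $\sigma_\ell(e)\ne e$ contribute $O(np+ns)$ to the mean. At most $n$ pairs have their ends swapped, and they contribute $O(ns^2)$. Coloring the cycles of $\sigma_\ell$ splits the indicators into three families, each consisting of independent variables. The Chernoff bound gives the claim.
\end{proof}

Suppose that $np(s')^2\to\lambda<\lambda_m(\alpha)$ and that partial alignment at $(p,s')$ is not intractable. Choose $\epsilon$ with $\lambda/(1-\epsilon)^2<\lambda_m(\alpha)$. At $(p,s)$, estimate the alignment from $X'$ and reject $\Q$ if its score is at least $\delta'n$. By (a) and (b), this test has vanishing size and its power does not tend to zero. This contradicts Section~\ref{sec:conv}, so partial alignment is intractable below the threshold.

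\begin{proof}[Proof of Corollary~\ref{cor:VM}]
As $s\to0$, we have $nps(1-(1-s)^{m-1})\to(m-1)\lambda>1$. Suppose partial alignment were possible for each term of a sequence $s_j\to0$. Choose $\epsilon$ with $\lambda/(1-\epsilon)^2<\lambda_m(1)$. Parts (a) and (b) apply to fixed $s$, and give strong detection at each $s_j/(1-\epsilon)$. Letting $j=j(n)\to\infty$ slowly enough contradicts Section~\ref{sec:conv} with $\alpha=1$.
\end{proof}

\subsection{Partial alignment}

Let $\lambda>\lambda_m(\alpha)$. Choose $\epsilon$ so that $X'$ is still above the threshold. In Steps 1 and 2, the symbols $s$, $\lambda$ and $\Phi$ refer to $X'$.

\paragraph{Step 1: alignment with side information.}
Realize $X'$ by the Poisson model and sort its links into layers. The links of a pair edge of color $c$ go to layer $c$. The link of a block of type $\{k\}$ goes to a uniformly chosen layer $c\ni k$. Links of hyperedges go to an extra layer. Call the layered observation $Z$.

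The $M$ color layers form a Poisson model on $I=\{(k,c):k\in c\}$, with $q\asymp ps$ and no hyperedges. Let $\hat\pi(Z)$ be a sample from the posterior given these layers. We show that its overlap is at least some $\delta>0$ whp.

Call a vertex \emph{full} in $K$ if the colors of $K$ at that vertex have rank $m-1$. Take $\delta$ from Lemma~\ref{lem:full} and put $\eta=\delta/10$. Let $\cG$ consist of the colored graphs with at most $Cn$ edges in which every subgraph $K$ satisfies $f_\alpha(K)\le(\Phi+\eta)n$, and satisfies $f_\alpha(K)\le(\Phi+\eta-\delta)n$ if it has fewer than $\delta n$ full vertices. This family is hereditary, and whp it contains the graph of true pair edges.

Let $\mathcal S$ be the set of alignments with overlap less than $\delta$. By Lemma~\ref{lem:core} and~\eqref{eq:orbits},
\[
\E_\P[\one_\cG L_{\mathcal S}]\le\E_\sigma\Big[\one_{\mathcal S}\sum_{K}(Cs^2)^{|K|}\Big]\le n^{o(n)}\,\E_\sigma\Big[\one_{\mathcal S}\max_Kn^{b(K)-(1-\alpha)|K|}\Big],
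\]
where $K$ runs over the invariant members of $\cG$.

Let $W$ be the variable of Lemma~\ref{lem:cycles} for $K_m$. Since $R(K_\theta)$ is nonincreasing in $\theta$,
\[
b(K)-(1-\alpha)|K|\le\int_{1-\alpha}^1|K_\theta|\,d\theta,\qquad
W\ge\int_0^1R(K_\theta)\,d\theta\ge\frac1\alpha\int_{1-\alpha}^1R(K_\theta)\,d\theta .
\]
For $\theta>1/2$, a full vertex of $K_\theta$ is fixed by every $\tau_c$. So for $\sigma\in\mathcal S$,
\[
b(K)-(1-\alpha)|K|-W\le\frac1\alpha\int_{1-\alpha}^1f_\alpha(K_\theta)\,d\theta\le(\Phi+\eta-\delta/2)n .
\]
Lemma~\ref{lem:cycles}(a) gives $\E n^W\le C^n$. Hence $\E_\P[\one_\cG L_{\mathcal S}]\le n^{(\Phi+\eta-\delta/2+o(1))n}$.

The argument of Section~\ref{sec:test} also applies to the union of the color layers. By \eqref{eq:lowerL} and~\eqref{eq:QA}, $L\ge n^{(\Phi-2\eta)n}$ whp. Thus $L_{\mathcal S}/L\to0$ in probability.

\paragraph{Step 2: guessing the side information.}
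Define a kernel $\mathsf K(Z\mid X')$ that treats the edges of the graphs independently. With probability $1-s$, an edge of graph $k$ receives one link, with uniform direction and uniform layer $c\ni k$. With probability $s$, it receives a sample from a fixed law that gives mass at least $C^{-j}$ to each multiset of $j\ge1$ directed, layered links.

The logarithm of $\P(Z\mid X',\pi^\star)/\mathsf K(Z\mid X')$ is a sum over true vertex pairs. By symmetry, a pair carrying exactly one link contributes at most $-\log(1-s)$. There are $O(n/s)$ such pairs in expectation. For the other nonempty pairs, bound the numerator by one. They contribute $O(1)$ per link, and carry $O(n)$ links in expectation. They contribute a further $\log(1/s)$ for each edge with several links or with a link in the extra layer. There are $O(np+ns)$ such edges in expectation.

The positive part of the logarithm therefore has mean $O(n)$. Choose $A_n\to\infty$ with $A_n=o(\log\frac1{p+s})$. The ratio is at most $e^{A_nn}$ whp. By Step 1, whp over $(X',\pi^\star)$, applying $\hat\pi$ to a sample from $\mathsf K(\cdot\mid X')$ gives overlap at least $\delta$ with probability at least $\frac12e^{-A_nn}$. So a list of $\lceil e^{2A_nn}\rceil$ independent such candidates whp contains one with overlap at least $\delta$.

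\paragraph{Step 3: choosing a candidate.}
Output the candidate with the largest score. By Lemma~\ref{lem:hold}(b), that score is at least $\delta'n$ whp. Apply Lemma~\ref{lem:hold}(c) with $\eta=\delta'/2$ and take a union bound over the list. The output has overlap at least $\delta'/2$ whp. This completes the proof of Theorem~\ref{thm:main}(i).\qed

\section{The dense regime}\label{sec:dense}

Assume the hypotheses of Theorem~\ref{thm:main}(ii), so that $s=n^{-1/2+o(1)}$. We work in the original model and write $\lesssim$ for inequality up to a factor $n^{o(1)}$. Let $\ell(x)$, for $x\in\{0,1\}^m$, be the likelihood ratio of one aligned tuple. Let $\ell_c(x)$ be the likelihood ratio of its two coordinates in $c$.

\subsection{The conditioning event}

Put $a=\log(e/p)=o(\log n)$. The function $\ell_c$ equals $1/p$ when both coordinates are one, $1-O(s)$ when exactly one is, and $1+O(ps^2)$ otherwise. Direct expansion gives
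\[
I_{\rm e}:=\E_\P\log\ell_c\sim ps^2\psi(p)\asymp ps^2a,\qquad \E_\P\log^2\ell_c\le CaI_{\rm e}.
\]
Fix a small $\epsilon>0$. As in~\cite{WXY23,AHG}, we truncate on vertex subsets. Let $\cG$ be the event that, under the true alignment,
\[
\prod_{e\subseteq U}\ell_c(X_e)\le n^{(\gamma/2+\epsilon)|U|}\qquad\text{for all colors $c$ and all }U\subseteq[n].
\]
The inequality $e^y\le1+y+y^2e^{y_+}$ gives $\log\E_\P\ell_c^{\vartheta/a}\le(\vartheta/a)I_{\rm e}(1+C\vartheta e^\vartheta)$ for $\vartheta>0$. For $|U|=u$, take $\vartheta=\epsilon_1\log(en/u)$. Then $(u/n)(1+C\vartheta e^\vartheta)\le1+C\epsilon_1$. For small $\epsilon_1$, the Chernoff bound shows that a given $U$ fails with probability at most
\[
\exp\Big(-\frac{\epsilon\epsilon_1\log n}{2a}\,u\log\frac{en}u\Big).
\]
Since $a=o(\log n)$, a union bound gives $\P(\cG)\to1$.

\subsection{Two second moment bounds}

Let $U_c$ be the set of fixed points of $\tau_c$, and put $t=\sum_c|U_c|$. Let $Z$ count the pairs $(v,w)$ with $w^2(v)=v$. Here $w$ is one of the $\tau_c$, or a word $g_{k_4}^{-1}g_{k_3}g_{k_2}^{-1}g_{k_1}$ in which cyclically adjacent indices differ.

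\begin{lemma}\label{lem:dense}
Uniformly in $\pi$ and $\sigma$,
\begin{align}
\E_\Q[L_\pi L_\sigma]&\le\exp\big(o(1)+n^{-1+o(1)}(t^2+Z)\big),\label{eq:d1}\\
\E_\Q[L^\cG_\pi L_\sigma]&\le n^{(\gamma/2+\epsilon)t}\exp\big(n^{1/2+o(1)}\big).\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
Put $\chi_S(x)=\prod_{k\in S}(x_k-ps)/\sqrt{ps(1-ps)}$. These functions form an orthonormal basis under $\Q$. Conditioning on the parent edge gives
\[
\widehat\ell(S)=\frac{s^{|S|}\,\E(X^0_e-p)^{|S|}}{(ps(1-ps))^{|S|/2}}.
\]
This vanishes for $|S|=1$ and satisfies $|\widehat\ell(S)|\lesssim s^{|S|/2}$.

Form the $m$-regular bipartite multigraph whose left and right nodes are the tuples aligned by $\pi$ and by $\sigma$, and whose edges are the variables $X^k_e$. Attach to each node $i$ a function $h_i$ of its $m$ variables. By orthonormality, $\E_\Q\prod_ih_i=\sum_F\prod_i\widehat h_i(F_i)$, where $F$ runs over edge sets and $F_i$ is the part of $F$ at $i$. Splitting $F$ into components gives
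\begin{equation}\label{eq:cluster}
\E_\Q\prod_ih_i\le\prod_i\max\{1,|\widehat h_i(\emptyset)|\}\cdot\exp\sum_{F\ne\emptyset\text{ connected}}\ \prod_{i\in V(F)}|\widehat h_i(F_i)| .
\end{equation}
There are at most $NC^j$ connected sets of $j$ edges. In both applications below, each has weight at most $(sn^{o(1)})^j$.

For~\eqref{eq:d1}, take every $h_i=\ell$. Only sets of minimum degree at least two contribute, and those with $j\ge5$ total $o(1)$. Each remaining set contains a double edge or is a $4$-cycle. There are $O(t^2+Z)$ sets of the first kind, each of weight $\lesssim s^2$. There are $O(nZ)$ of the second kind, each of weight $\lesssim s^4$. This proves~\eqref{eq:d1}.

For~\eqref{eq:d2}, put $h_e=\ell/\prod_{c:\,e\subseteq U_c}\ell_c$ at the left node $e$, and keep $\ell$ at the right nodes. Then $L_\pi^\cG\le n^{(\gamma/2+\epsilon)t}\prod_eh_e$.

Call a function $\zeta$ \emph{small} if $|\zeta(x)|\lesssim s^{(3-|x|)_+}$. Summing over $x$ shows that a small function satisfies $|\widehat\zeta(S)|\lesssim s^{\max(3,|S|)-|S|/2}$. The terms of $\ell$ with $|S|\ge3$ are small. So are products of the functions $\ell_c-1$ over two or more distinct colors. Since $1/\ell_c=O(1)$,
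\begin{equation}\label{eq:small}
\ell=\prod_c\ell_c+\text{small},\qquad h_e=1+\sum_{c:\,e\not\subseteq U_c}(\ell_c-1)+\text{small}.
\end{equation}
The prefactor in~\eqref{eq:cluster} is therefore at most $\exp(Ns^3n^{o(1)})$. Sets with $j\ge3$ total $\lesssim Ns^3$, and sets with $j=1$ have weight zero. A set with $j=2$ has weight $\lesssim s^3$, unless it is a double edge at a pair whose ends are swapped by $\tau_c$. There are $O(n)$ of those, each of weight $\lesssim s^2$. Since $Ns^3=n^{1/2+o(1)}$, this proves~\eqref{eq:d2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

At each vertex $v$, the colors $c$ with $v\in U_c$ form disjoint cliques in $K_m$. Let $R_1$ be the sum over $v$ of the rank of this set of colors. Then $t\le\frac m2R_1$, and $R_1\le W$ for the variable $W$ of Lemma~\ref{lem:cycles}.

\paragraph{Converse.}
Let $\gamma<4/m$. Choose small $\epsilon,\delta>0$ with $\frac m2(\frac\gamma2+\epsilon)\le1-3\delta$. Put $\mathcal S=\{\sigma:t>n^{1-\delta}\}$ and $z=\lceil n^{1-2\delta}\rceil$. On $\mathcal S$ we have
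\[
n^{(\gamma/2+\epsilon)t}\le z^Wn^{-\delta R_1},\qquad R_1\ge\tfrac2mn^{1-\delta}.
\]
Lemma~\ref{lem:cycles}(a) gives $\E z^W\le\exp(Cz\log n)$. So~\eqref{eq:d2} yields $\E_\P[\one_\cG L_{\mathcal S}]\to0$.

Outside $\mathcal S$, the bound~\eqref{eq:d1} is at most $\exp(o(1)+o(1)t+n^{-1+o(1)}Z)$. A fixed nontrivial reduced word in independent uniform permutations fixes a given point with probability $O(1/n)$, as one sees by revealing the trajectory step by step. Thus $\E Z=O(1)$. A transposition changes $Z$ by $O(1)$, so Azuma's inequality gives $Z\le n^{3/4}$ with probability $1-e^{-\Omega(\sqrt n)}$. Moreover $Z\le Cn$, and $\E e^{\theta|U_c|}\le\exp(e^\theta-1)$ for $\theta\ge0$. By H\"older's inequality, the alignments outside $\mathcal S$ contribute at most $1+o(1)$ to $\E_\Q(L')^2$. Hence $\TV(\P,\Q)\to0$ by~\eqref{eq:csm}.

Since $\P(L\le x)\le x$, we also have $L_{\mathcal S}/L\to0$ in probability. So a posterior sample $\sigma$ has $\E\ov(\sigma,\pi^\star)\to0$. Let $\rho_v$ be the posterior law of $(\pi^\star_k(v))_k$. For any estimator $\hat\pi$,
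\[
\big(\E\ov(\hat\pi,\pi^\star)\big)^2\le\frac1n\sum_v\E\sum_y\rho_v(y)^2=\E\ov(\sigma,\pi^\star).
\]
Thus partial alignment is intractable.

\paragraph{Achievability.}
Let $\gamma>4/m$. By~\eqref{eq:small}, the function $\log\ell-\sum_c\log\ell_c$ is small. Its sum over the true tuples therefore has mean absolute value $\lesssim Ns^3$. Chebyshev's inequality then gives $\log L_{\pi^\star}=(M\gamma/2+o(1))n\log n$ whp. Hence whp
\[
L\ge L_{\pi^\star}/n!^{m-1}\ge n^{((m\gamma/4-1)(m-1)-o(1))n}.
\]
This gives strong detection, as already shown in~\cite{AH}.

Fix $\delta>0$, and let $\mathcal S$ now be the set of alignments with overlap below $1-\delta$. On this set $R_1\le(m-1-\delta)n$. By~\eqref{eq:d2} and $\E n^{R_1}\le C^n$,
\[
\E_\P[\one_\cG L_{\mathcal S}]\le C^nn^{(m\gamma/4+m\epsilon/2-1)(m-1-\delta)n}.
\]
For small $\epsilon$ this is negligible compared with the lower bound on $L$. So a posterior sample achieves almost-exact alignment.\qed

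\section{Discussion}\label{sec:disc}

\subsection{Detection thresholds}

Theorem~\ref{thm:main} shows that weak and strong detection have the same threshold when $s\to0$. It does not describe the critical window.

\textbf{Open problem 1:} Find an explicit formula for $\lambda_m(\alpha)$ when $\alpha<1$.

\subsection{Alignment thresholds}

The dense converse also bears on exact alignment. The last-matching condition of~\cite{AH} rules it out when $(m-1)nps^2(1-\sqrt p)^2\le(1-\epsilon)\log n$. As $p\to1$, we have $\psi(p)/(1-\sqrt p)^2\to2$. So for $m\ge3$ and constant $p$ close to one, Theorem~\ref{thm:main}(ii) is strictly stronger, and that condition is not tight. We do not determine the exact-alignment threshold.

For constant $s$, Corollary~\ref{cor:VM} refutes the conjectured threshold without identifying the true one. Our proof needs the hyperedges to form a forest of small trees, which fails when $s$ is large.

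\textbf{Open problem 2:} Determine the threshold for partial alignment when $np$ and $s$ are both constant.

\appendices

\section{The colored densest subgraph problem}

\subsection{Existence of the limit}

\begin{lemma}\label{lem:limit}
If $\lambda_n\to\lambda$, then $\frac1n\max_{K\subseteq H(n,\lambda_n)}f_\alpha(K)$ converges in mean and in probability to a constant $\Phi_m(\lambda,\alpha)$. This constant is continuous and nondecreasing in both arguments.
\end{lemma}

\begin{proof}
Adding an edge raises the maximum by between $0$ and $1$. So we may take $\lambda_n=\lambda$, and the Poisson Poincar\'e inequality bounds the variance by $O(n)$. Continuity and monotonicity are immediate once the limit exists.

For $y\in[0,1]^H$, consider the Lov\'asz extension
\[
\widetilde f(y)=\int_0^1f_\alpha(\{e:y_e\ge\theta\})\,d\theta=\alpha\sum_ey_e-\sum_v\max_F\sum_{e\in F}y_e .
\]
Here $F$ runs over sets of edges at $v$ whose colors are distinct and form a forest. The function $\widetilde f$ is concave and has the same maximum as $f_\alpha$. Averaging over the maximizing sets $F$ at each vertex gives a supergradient with entries in $[-2,1]$.

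Run $j$ steps of projected supergradient ascent from $0$, with step size $j^{-1/2}$. By the standard error bound, the average iterate is within $C|H|/\sqrt j$ of the maximum. Its value is a sum over vertices of a function of the $(j+1)$-neighborhood, bounded by $C(1+\deg v)$. By local weak convergence of $H$, the expectation of this value divided by $n$ converges. Now let $j\to\infty$.
\end{proof}

\subsection{Below the threshold}

\begin{lemma}\label{lem:sparse}
Assume the hypotheses of Theorem~\ref{thm:main}(i), with $\lambda<\lambda_m(\alpha)$. Then $H^\star$ satisfies \emph{(G1)} whp, with $\beta=1$ if $\alpha=1$, and with some $\beta\in(\alpha,1)$ if $\alpha<1$.
\end{lemma}

\begin{proof}
Fix $\lambda<\lambda'<\lambda_m(\alpha)$. The \emph{support} of $\cP$ is $\{v:r_v>0\}$.

\emph{Small supports.} We first take $\beta=(1+\alpha)/2$. Give a block weight $\beta r_e$ or $r_e$, as in (G1). Consider a violating $\cP$ of minimum support, and let $G$ be the multigraph of blocks of positive weight. By minimality, $G$ is connected. Also by minimality, for every nonempty subset $V$ of the support, the blocks meeting $V$ weigh more than $\sum_{v\in V}r_v$.

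The weight of a block is at most $r_v$ at either end, so $G$ has minimum degree at least two. It is not a cycle, since then each block could be charged to a different vertex. Hence $G$ is a subdivision of a multigraph of minimum degree at least three.

Consider one of the subdividing paths, with blocks $e_0,\dots,e_j$ and inner vertices $v_1,\dots,v_j$. If $j\ge1$, taking $V=\{v_1,\dots,v_j\}$ gives
\[
\sum_{i=1}^j\big(r_{v_i}-\text{weight}(e_i)\big)<\text{weight}(e_0)\le m-1 .
\]
Every term is nonnegative. A term is at least $1-\beta$ if $e_i$ is a pair edge. It is at least $1$ if $e_{i-1}$ and $e_i$ are pair edges of different colors.

If $\alpha<1$, the path therefore has a bounded number of pair edges. If $\alpha=1$, it has a bounded number of color changes between consecutive pair edges. In that case $\lambda'<1$ by Theorem~\ref{thm:value}(i), so the sum over lengths of a single-color run converges geometrically. Hyperedges have intensity $O(s/n)$ per pair. In both cases, the expected number of such paths between two given vertices is at most $\chi/n$ for a constant $\chi$.

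The expected number of possible graphs $G$ with at most $\eta n$ vertices is thus at most
\[
\sum_{1\le k\le\eta n}\binom nk\sum_{a\ge3k/2}\frac{(\chi k^2/n)^a}{a!}\le\sum_{1\le k\le\eta n}\big(C\sqrt{k/n}\big)^k=o(1),
\]
for a small constant $\eta$. So whp (G1) holds for supports of size at most $\eta n$. It then holds there for every smaller $\beta$ as well.

\emph{Large supports.} Among families with support larger than $\eta n$, take one maximizing $\alpha\sum_{\text{pair edges}}r_e-R(\cP)$. Some color lies within a class of $\cP_v$ for at least $\eta n/M$ vertices $v$. Add independent pair edges to raise the intensity to $\lambda'$. Whp this increases the value of the chosen family by $\Omega(n)$. The new value is at most $o(n)$, because $\Phi_m(\lambda',\alpha)=0$. So the original maximum is $-\Omega(n)$ whp.

There are $O(n)$ pair edges and $o(n)$ hyperedges whp. Hence (G1) holds for large supports with $\beta=\alpha$, and also with $\beta$ slightly larger than $\alpha$.
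\end{proof}

\subsection{Above the threshold}

The stability step in the next proof follows an argument of Du~\cite{Du}.

\begin{lemma}\label{lem:full}
If $\lambda_n\to\lambda>\lambda_m(\alpha)$, there is $\delta>0$ such that whp every $K\subseteq H(n,\lambda_n)$ with $f_\alpha(K)\ge\max f_\alpha-\delta n$ has at least $\delta n$ full vertices.
\end{lemma}

\begin{proof}
Choose $\lambda'<\lambda$ and $\alpha'<\alpha$ with $\Phi_m(\lambda',\alpha')>0$. Couple $H'=H(n,\lambda')$ as a subgraph of $H=H(n,\lambda_n)$. Let $K_0$ maximize $f_{\alpha'}$ in $H'$, with value $\phi$. Let $\phi_c$ be the maximum over the sets that avoid color $c$.

Maximizers for the different $\phi_c$ have empty common intersection. So supermodularity gives $\sum_c(\phi-\phi_c)\ge\phi$. By symmetry and concentration, whp $\phi-\phi_c=\Omega(n)$ for every $c$. Hence $K_0$ has $\Omega(n)$ edges of each color $c$. These cover a vertex set $V_c$ of size $\Omega(n)$.

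The edges of $H\setminus H'$ are independent of $K_0$. Whp they contain $\Omega(n)$ vertex-disjoint stars, each having $\lceil2/\alpha\rceil$ edges of color $\{1,\ell\}$ with leaves in $V_{\{1,\ell\}}$, for every $\ell\ge2$. To see this, choose disjoint linear-size sets for the centers and for the leaves of each color, and count the isolated stars between them.

Let $K$ be as in the statement. By supermodularity and the optimality of $K_0$,
\[
\delta n\ge f_\alpha(K\cup K_0)-f_\alpha(K)\ge f_\alpha(K_0)-f_\alpha(K\cap K_0)\ge(\alpha-\alpha')|K_0\setminus K| .
\]
So in all but $O(\delta n)$ of the stars, every leaf meets an edge of $K$ of its color. Suppose the center of such a star is not full. Then some color $\{1,\ell\}$ is not spanned there. Adding the star's edges of that color raises $R$ by one, and so raises $f_\alpha$ by at least one. These gains add over disjoint stars, so at most $\delta n$ such centers are not full. Taking $\delta$ small proves the lemma.
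\end{proof}

\subsection{Proof of Theorem~\ref{thm:value}}

\emph{Part (i).} We use interpolation in the manner of~\cite{BM,Mou} to show that
\begin{equation}\label{eq:Phi}
\Phi_m(\lambda,1)=M\max_{y\ge0}\Big\{\int_0^y\varphi_m(z)\,dz-\frac{y^2}{2\lambda}\Big\}.
\end{equation}
This gives the formula for $\lambda_m(1)$. The bound $\lambda_m(1)\le1$ follows from $\varphi_m(z)\sim z$ as $z\to0$.

Enlarge $H(n,t)$ by a Poisson$(h_c)$ number of \emph{pins} of color $c$ at each vertex. A pin counts in $|K|$ and contributes its color at its one vertex. Let $F(t,h)=\frac1n\E\max f_1$.

By supermodularity there is a largest maximizer. Call $(v,c)$ \emph{frozen} if $c$ is spanned by the colors of that maximizer at $v$. Let $\hat x_c$ be the fraction of vertices $v$ with $(v,c)$ frozen. Since $f_1$ is integer-valued, a new pin or edge raises the maximum by one if all its ends are frozen, and otherwise leaves it unchanged. Hence
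\[
\partial_{h_c}F=\E\hat x_c,\qquad\partial_tF=\frac12\sum_c\E\hat x_c^2+O(1/n).
\]
At $t=0$, the derivative $\partial_{h_c}F$ is the probability that the pins at a vertex span $c$. So $F(0,\cdot)$ is supermodular, and $F(0,y\one)=M\int_0^y\varphi_m$.

Along the line $h=(1-t/\lambda)y\one$, the derivative of $F$ in $t$ is at least $-My^2/(2\lambda^2)-O(1/n)$. Integrating from $0$ to $\lambda$ gives the lower bound in~\eqref{eq:Phi}.

For the upper bound, fix $\epsilon>0$. For $0\le t\le\lambda-\epsilon$, put
\[
G(t)=\max_{h\ge0}\Big\{F(t,h)-\frac{|h|^2}{2(\lambda-t)}\Big\}.
\]
The maximum is attained in $[0,\lambda]^M$, and $G$ is Lipschitz. Let $h$ be a maximizer and put $x_c=h_c/(\lambda-t)$. Wherever $G$ is differentiable,
\[
G'(t)=\frac12\sum_c(\E\hat x_c^2-x_c^2)+O(1/n).
\]
Increase $h_c$ by $a=n^{-1/4}$. By optimality, $F$ increases by at most $ax_c+a^2/(2\epsilon)$. On the other hand, $\max f_1$ increases by at least the number of new pins on frozen pairs, which is Poisson with conditional mean $an\hat x_c$. The old and new maxima both have variance $O(n)$. It follows that $\hat x_c\le x_c+o(1)$ whp, uniformly in $t$. Thus $G'\le o(1)$, and
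\[
F(\lambda-\epsilon,0)\le G(\lambda-\epsilon)\le G(0)+o(1).
\]
The objective defining $G(0)$ is supermodular and invariant under permutations of $[m]$. Its largest maximizer is therefore invariant, and so is a constant vector. Hence $G(0)$ is the right side of~\eqref{eq:Phi}. Letting $\epsilon\to0$ proves~\eqref{eq:Phi}.

\emph{Part (ii).} Let $\alpha=1$. Vertex $1$ must be non-isolated to be connected to vertex $2$, so $\varphi_m(z)<(m-1)z$ for $z>0$. The ratio in part (i) therefore exceeds $1/(m-1)$ everywhere. It tends to $1$ as $y\to0$ and to infinity as $y\to\infty$. For $m\ge3$ its infimum exceeds $1/(m-1)$.

Now let $\alpha<1$. We use that $\varrho$ is continuous, equals $1$ on $(0,1]$, and is strictly increasing on $[1,\infty)$~\cite{AS,DDa}. Given $K\subseteq H(n,\lambda)$, list the sizes $a\ge2$ of the components of the color graphs at all vertices. Then $R(K)=\sum(a-1)$.

Up to $o(n)$ edges, the colors containing a given $k$ form a copy of $G(n,(m-1)\lambda/n)$, and each single color forms a copy of $G(n,\lambda/n)$. Summing over $k$, and then over colors, gives whp for all $K$
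\[
|K|\le\varrho((m-1)\lambda)\sum\frac a2+o(n),\qquad |K|\le\varrho(\lambda)\sum\binom a2+o(n).
\]
At $\lambda_0=\varrho^{-1}(1/\alpha)/(m-1)$ we have $\varrho((m-1)\lambda_0)=1/\alpha>\varrho(\lambda_0)$. Also $a/2<a-1$ for $a\ge3$. Take a convex combination of the two bounds with small positive weight on the second. Its coefficient for each $2\le a\le m$ is strictly less than $(a-1)/\alpha$. By continuity this remains true for some $\lambda>\lambda_0$. For that $\lambda$ we get $\Phi_m(\lambda,\alpha)=0$, and so $\lambda_m(\alpha)>\lambda_0$.\qed

\end{document}
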